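\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathsf{K}}

\title{Finite Cut-Off Holography and a Topological Bound\\ from the DBI Counter-Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jatkar and Moitra found that the three-sphere free energy of pure AdS$_4$, renormalized with the Dirac-Born-Infeld--like (DBI) counter-term, is unchanged by azimuthally symmetric deformations of the cut-off surface. We show that this is the equality case of a bound obeyed by every Euclidean vacuum solution. For any outward-facing cut-off surface on the usual branch of the DBI square root, the on-shell action is at most $\pi L^2\chi/2G$, where $\chi$ is the Euler characteristic of the bulk. The deficit is computed exactly, and it vanishes only for locally AdS geometries. This proves the conjectured shape independence and extends Anderson's renormalized volume inequality to a finite cut-off. We also prove that the DBI-renormalized entanglement entropy of any region in the vacuum is monotonic under the radial flow of any convex cut-off. After an extrinsic curvature term is included, the entropy obeys a sharp topological bound as well, which every planar cut saturates.
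\end{abstract}

\section{Introduction}\label{sec-intro}

Two quantities are commonly used to count the degrees of freedom of a three-dimensional conformal field theory. One is the free energy $F$ on the round sphere \cite{JKPS}. The other is the finite part of the entanglement entropy of a disk, which equals $-F$ \cite{CHM}. In a theory with an Einstein gravity dual \cite{Maldacena}, they are given by the on-shell action and by the Ryu-Takayanagi (RT) area \cite{RT}, and $F=\pi L^2/2G$.

Once the cut-off has been removed, this value is extremal in two senses. Anderson \cite{Anderson} proved that the renormalized volume of an asymptotically hyperbolic Einstein four-manifold is bounded above by a multiple of its Euler characteristic, with equality only for hyperbolic metrics. In particular, pure AdS$_4$ has the largest action among Einstein metrics on the ball. Similarly, the disk maximizes the finite part of the entanglement entropy \cite{AM,FST,BCLM}.

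Holographic renormalization group (RG) flows \cite{HP} and stress tensor deformations \cite{HKST} require the cut-off to stay finite, and the answers then depend on the counter-term. The standard choice, due to Balasubramanian and Kraus (BK) \cite{BK}, makes even the action of pure AdS run. Jatkar and Sinha \cite{JS} found a DBI-like counter-term which removes this running for round cut-offs; see also \cite{SSS,JM22}. Jatkar and Moitra \cite{JM25} then showed that the $S^3$ free energy of pure AdS$_4$ is unchanged when the cut-off radius depends on one polar angle, and they conjectured the same for all shapes. They also found a cut-off independent entropy for equatorial RT surfaces which meet the cut-off orthogonally, and numerical evidence of monotonicity for polar caps.

A different scheme uses boundary terms built from the extrinsic curvature, the Kounterterms \cite{Olea,MO,AAO}; see \cite{A26} for recent work. There the relation to the Euler characteristic holds by construction, but the boundary term is not suited to a Dirichlet problem at finite distance. The DBI and Kounterterm schemes agree asymptotically, as noted in \cite{JM22}. We are not aware of a version of Anderson's bound at a finite cut-off for any intrinsic counter-term.

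In this paper, we obtain such a bound. In \S\ref{sec-action} we consider an arbitrary Einstein metric with an arbitrary cut-off surface, and show that
\begin{equation}\label{main}
I_{\rm DBI}=\frac{\pi L^2}{2G}\,\chi(\M)-\frac{L^2}{64\pi G}\int_{\M}|W|^2-\frac{L^2}{8\pi G}\int_{\partial\M}\D ,
\end{equation}
where $W$ is the Weyl tensor and $\D$ is an explicit boundary density. The identity rests on the Gauss equation and the Chern-Gauss-Bonnet theorem, as in \cite{Anderson}. The main new point is that $\D\geq0$ pointwise, however large the Weyl curvature may be. Hence $I_{\rm DBI}\le\pi L^2\chi/2G$, with equality exactly when $W=0$. The conjecture of \cite{JM25} is the equality case, and Anderson's inequality is the limit of infinite cut-off.

We turn to entanglement in the vacuum in \S\ref{sec-rt}. We first prove the monotonicity seen numerically in \cite{JM25}, for all regions and all convex cut-offs. We then observe that the DBI action produces an extrinsic curvature term in the entropy, which was not included there. A natural completion of this term makes all polar caps cut-off independent and gives an entropy version of the bound. We conclude in \S\ref{sec-disc}. The positivity of $\D$ is proved in Appendix \ref{app}.

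\section{The DBI Counter-Term and the Partition Function of Einstein Manifolds}\label{sec-action}

We work in Euclidean signature and set $L=1$; it is restored by $G\to G/L^2$. Let $(\M,g)$ be a smooth compact four-manifold with $R_{\mu\nu}=-3g_{\mu\nu}$. Its boundary $\partial\M$ is the cut-off surface, which may have any topology and any number of components. We write $\gamma$ for the induced metric and $\K$ for the extrinsic curvature $K^\mu{}_\nu$ with respect to the outward normal $n$. Its trace is $K$, and its eigenvalues $k_1,k_2,k_3$ are positive for a ball. Integrals are taken with the Riemannian measure.

The DBI counter-term is built from the intrinsic tensor
\begin{equation}\label{Pdef}
P_{\mu\nu}=\gamma_{\mu\nu}-R^{(3)}_{\mu\nu}+\tfrac12R^{(3)}\gamma_{\mu\nu},
\end{equation}
which is $-B_{\mu\nu}$ in the notation of \cite{JM25}. We regard $P$ as a symmetric matrix in an orthonormal frame. Since $R=-12$, the sum of the bulk, Gibbons-Hawking-York and DBI terms is
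\begin{equation}\label{action}
8\pi G\,I_{\rm DBI}=3\,\mathrm{Vol}(\M)-\int_{\partial\M}K+2\int_{\partial\M}\sqrt{\det P}.
\end{equation}
In the BK scheme, $2\sqrt{\det P}$ is replaced by $2+\frac12R^{(3)}$.

We call the cut-off \emph{admissible} if
\begin{equation}\label{adm}
P>0\qquad\text{and}\qquad K>0 .
\end{equation}
The first condition is the standing assumption of \cite{JM25}: the eigenvalues have the same sign as on a flat boundary. We will see that it already prevents $K$ from vanishing. The second condition therefore only says that each boundary component faces outward. We do not assume that $\K$ is positive definite.

\subsection{The Action for an Arbitrary Cut-Off Surface}

Let $e$ be a unit vector tangent to $\partial\M$, and let $e^\perp$ be the tangent two-plane orthogonal to it. In three dimensions, the Einstein tensor evaluated on $e$ is minus the sectional curvature of $e^\perp$. Together with the Gauss equation, this gives
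\begin{equation}\label{gauss1}
P(e,e)=1+\sec_\gamma(e^\perp)=1+\sec_g(e^\perp)+\det\big(\K|_{e^\perp}\big).
\end{equation}
The last term is $(\cof\K)(e,e)$, where the cofactor matrix $\cof\K$ has eigenvalues $k_2k_3$, $k_3k_1$ and $k_1k_2$. For an Einstein metric, $1+\sec_g$ is the sectional curvature of the Weyl tensor. In four dimensions this takes the same value on a plane and on its orthogonal complement. We conclude that
\begin{equation}\label{gauss}
P=\cof\K+E,\qquad E(e,e)=W(e,n,e,n),\qquad \tr E=0 .
\end{equation}
Thus $E$ is the electric part of the Weyl tensor. The trace of \eqref{gauss} is the radial Hamiltonian constraint,
\begin{equation}\label{constraint}
\tr P=\tr\cof\K=\tfrac12\big(K^2-\tr\K^2\big),
\end{equation}
which shows that $K\neq0$ wherever $P>0$.

For an Einstein four-manifold with boundary, the Chern-Gauss-Bonnet theorem \cite{Chern} reads (see eq.~(1.16) of \cite{Anderson})
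\begin{equation}\label{cgb}
4\pi^2\chi(\M)=\frac18\int_\M R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+\int_{\partial\M}\Big(2\det\K+\sum_{i=1}^3k_i\sec_g(e_i^\perp)\Big),
\end{equation}
where the $e_i$ are the principal directions. The bulk integrand is $|W|^2+24$, with $|W|^2=W_{\mu\nu\rho\sigma}W^{\mu\nu\rho\sigma}$. By \eqref{gauss1}, the sum in the boundary term is $\tr(\K P)-K-3\det\K$. Therefore
\begin{equation}
3\,\mathrm{Vol}(\M)-\int_{\partial\M}K=4\pi^2\chi(\M)-\frac18\int_\M|W|^2-\int_{\partial\M}\big(\tr(\K P)-\det\K\big).
\end{equation}
The left-hand side is the unrenormalized part of \eqref{action}. Whenever the counter-term is real, we thus have
\begin{equation}\label{identity}
8\pi G\,I_{\rm DBI}=4\pi^2\chi(\M)-\frac18\int_\M|W|^2-\int_{\partial\M}\D ,
\end{equation}
where
\begin{equation}\label{Ddef}
\D=\tr(\K P)-\det\K-2\sqrt{\det P}.
\end{equation}
This is the identity \eqref{main}. Its first two terms make up the on-shell Kounterterm action \cite{Olea,MO}, so $\D$ is the exact difference between the two schemes.

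\subsection{Topological Invariance in Pure AdS}

Suppose first that $W=0$. Then $P=\cof\K$ and $\sqrt{\det P}=|\det\K|$, so the DBI density is the absolute Gauss-Kronecker curvature. Since $\tr(\K\cof\K)=3\det\K$, we find for every cut-off surface, admissible or not,
\begin{equation}\label{pure}
I_{\rm DBI}=\frac{\pi}{2G}\,\chi(\M)+\frac1{4\pi G}\int_{\partial\M}\big(|\det\K|-\det\K\big).
\end{equation}

Consider a closed connected surface in Euclidean AdS$_4$ with $P>0$. Its principal curvatures are non-zero and have a common sign. They are positive at the point farthest from the origin, and hence everywhere. The last term in \eqref{pure} then vanishes. A three-sphere in AdS$_4$ encloses a region with $\chi=1$, so $F_{\rm DBI}=\pi/2G$ for every such three-sphere, with no symmetry required. This proves the conjecture of \cite{JM25}. In the same way, the action of thermal AdS vanishes for every admissible cut-off.

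Equation \eqref{pure} also describes what happens when $P$ is not positive. If the square root is continued through its zeros as $\det\K$, the action is topological for all shapes. If the positive root is kept, it is topological if and only if $\det\K\ge0$ everywhere.

\subsection{Does Topology Bound the Action?}

When $W\neq0$, the bulk term in \eqref{identity} has a definite sign, but the sign of $\D$ is not evident. For general positive matrices it has none: $\K=\lambda\mathbf 1$ and $P=\mathbf 1$ give $\D=-(\lambda-1)^2(\lambda+2)\le 0$. The Hamiltonian constraint changes this. In Appendix \ref{app} we prove that \eqref{adm} and \eqref{constraint} imply
\begin{equation}\label{Dpos}
\D\geq0,\qquad\text{with equality at a point if and only if $E=0$ there.}
\end{equation}
Inserting this in \eqref{identity} and restoring $L$, we arrive at our main result. \emph{Every compact Einstein four-manifold with $R_{\mu\nu}=-3g_{\mu\nu}/L^2$ and an admissible cut-off satisfies}
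\begin{equation}\label{bound}
\boxed{\;I_{\rm DBI}\;\le\;\frac{\pi L^2}{2G}\,\chi(\M)-\frac{L^2}{64\pi G}\int_\M|W|^2\;\le\;\frac{\pi L^2}{2G}\,\chi(\M).\;}
\end{equation}
\emph{The first inequality is saturated if and only if $E$ vanishes on the cut-off surface. The topological value is attained if and only if $\M$ is locally AdS$_4$.}

In particular, every vacuum filling of a three-sphere by a ball has $F_{\rm DBI}\le\pi L^2/2G$, whatever the admissible metric on the sphere. Equality holds only for pure AdS, and then for every admissible shape.

Neither condition in \eqref{adm} can be dropped. A thin tube around a circle in AdS$_4$ has $K>0$, but $\det\K<0$ on its inner side. The shell between two concentric spheres has $P>0$, but $\det\K<0$ on the inner sphere. In both cases $\chi=0$, while \eqref{pure} is positive.

The bound also fails in the BK scheme. On the surface $r=r_C$ in thermal AdS we have $P={\rm diag}(1+r_C^{-2},1,1)$ and $I_{\rm DBI}=0$. Therefore
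\begin{equation}
8\pi G\,I_{\rm BK}=\int_{\partial\M}\Big(\sqrt{1+r_C^{-2}}-1\Big)^2>0,
\end{equation}
although $\chi=0$.

Let us see how \eqref{bound} behaves as the cut-off is removed. On the surface $z=\epsilon$ in Fefferman-Graham gauge, $\K=\mathbf 1+O(\epsilon^2)$ and $|W|=O(\epsilon^3)$, so the cut-off is admissible for small $\epsilon$. With $X=\K^{1/2}E\,\K^{1/2}/\det\K$, eqs.~\eqref{gauss} and \eqref{Ddef} give
\begin{equation}
\D=\det\K\,\Big(2+\tr X-2\sqrt{\det(\mathbf 1+X)}\Big)=\tfrac12|E|^2+O(\epsilon^8).
\end{equation}
The volume of the cut-off grows as $\epsilon^{-3}$, so $\int\D\to0$. In the limit, $8\pi G I_{\rm DBI}$ is three times the renormalized volume $V_{\rm ren}$, and \eqref{bound} becomes Anderson's inequality $V_{\rm ren}\le4\pi^2\chi/3$.

We can also read off the first correction. Write $|W|^2=8(|E|^2+|H|^2)$, where $H$ is the magnetic part. The integral of $|W|^2$ over $z<\epsilon$ is, at leading order, one third of its integral over $z=\epsilon$. Hence
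\begin{equation}\label{tail}
I_{\rm DBI}(\epsilon)-I_{\rm DBI}(0)=\frac1{48\pi G}\int_{z=\epsilon}\big(2|H|^2-|E|^2\big)+O(\epsilon^4).
\end{equation}
This is negative for AdS-Schwarzschild, where $H=0$. It is positive for the self-dual Taub-NUT filling of a squashed sphere \cite{CEJM}, where $|H|=|E|\sim\epsilon^3$. Away from pure AdS, the action therefore has no universal monotonicity in the cut-off, and the topological bound cannot be replaced by $I_{\rm DBI}(\epsilon)\le I_{\rm DBI}(0)$.

\subsection{Static Solutions in a Cavity}

Consider a static solution $\dd s^2=N^2\dd t^2+h_{ij}\dd x^i\dd x^j$ with $t\sim t+\beta$. The spatial slice ends on a cavity wall $\mathcal S$ of arbitrary shape, and possibly on a horizon $\mathcal H$, where $N=0$ and $|\nabla N|=2\pi/\beta$. The field equations give $\nabla^2N=3N$, and so
\begin{equation}
3\,\mathrm{Vol}(\M)=\beta\int_{\mathcal S}\partial_nN-2\pi\,{\rm Area}(\mathcal H).
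\end{equation}
Also, $K=K_{\mathcal S}+\partial_nN/N$, where $K_{\mathcal S}$ is the mean curvature of the wall in the slice. The action \eqref{action} becomes
\begin{equation}
I_{\rm DBI}=\beta\mathcal E-\frac{{\rm Area}(\mathcal H)}{4G},\qquad
\mathcal E=\frac1{8\pi G}\int_{\mathcal S}N\big(2\sqrt{\det P}-K_{\mathcal S}\big),
\end{equation}
where $\mathcal E$ is the Brown-York energy with the DBI subtraction. The horizon is the fixed set of the circle action, so $\chi(\M)=\chi(\mathcal H)$. For an admissible wall, \eqref{bound} gives
\begin{equation}
\beta\mathcal E-\frac{{\rm Area}(\mathcal H)}{4G}\le\frac{\pi}{2G}\,\chi(\mathcal H).
\end{equation}
Without a horizon, \emph{the energy is non-positive, and it vanishes only if the bulk is locally AdS}. This extends to a finite cavity the theorem of Hickling and Wiseman \cite{HW} on the vacuum energy of holographic CFTs.

AdS-Schwarzschild provides a check of \eqref{identity}. Let $f_0=1+r_C^2$ and $f=f_0-2m/r_C$. The horizon radius $r_+$ obeys $2m=r_++r_+^3$ and $2\pi/\beta=r_++m/r_+^2$. Using $|W|^2=48m^2/r^6$ and writing $\Delta=r_C(\sqrt{f_0}-\sqrt f)^2$, we find by direct evaluation
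\begin{equation}
\begin{gathered}
8\pi G\,I_{\rm DBI}=4\pi\beta\,\big(m-r_+^3-\Delta\big),\\
\frac18\int_\M|W|^2=4\pi\beta\Big(\frac{2m^2}{r_+^3}-\frac{2m^2}{r_C^3}\Big),\qquad
\int_{\partial\M}\D=4\pi\beta\Big(\frac{2m^2}{r_C^3}+\Delta\Big).
\end{gathered}
\end{equation}
The first expression agrees with \cite{JM22}. The three add up to $4\pi\beta(m-r_+^3+2m^2/r_+^3)=8\pi^2$, as required for $\chi=2$.

\section{Ryu-Takayanagi Surfaces on a Convex Cut-Off}\label{sec-rt}

We now take the bulk to be pure AdS$_4$, with a static admissible cut-off. The time slice is the hyperbolic space $\mathbb H^3$. The cut-off meets it orthogonally, in a strictly convex surface $\mathcal S$ which bounds a convex body $\Omega$. The arguments below also apply to a flat cut-off, for which $\Omega$ is a horoball.

Let $C\subset\mathcal S$ be a smooth closed entangling curve, possibly disconnected, with unit tangent $e$. Let $A(C)$ be the least area of a surface in $\Omega$ bounded by $C$. The homology constraint is automatic because $\Omega$ is contractible. As usual, piecewise smooth and self-intersecting surfaces are allowed as competitors.

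Following \cite{TW}, the entropy counter-term was obtained in \cite{JM25} by inserting the conical curvature of the replica manifold in the first variation of the DBI action. In our notation, the conical term is $\delta P_{\mu\nu}=2\pi(1-q)\,e_\mu e_\nu\,\delta_C$, where $q$ is the replica index. The resulting entropy is
\begin{equation}\label{SW}
4G\,S_{\rm DBI}=A(C)-\oint_C\hat\K(e,e),\qquad \hat\K=\sqrt{\det P}\;P^{-1}.
\end{equation}
The intrinsic tensor $\hat\K$ is the positive solution of $\cof\hat\K=P$. It is the AdS analog of the Mann-Marolf tensor \cite{MM,Visser}. In pure AdS, \eqref{gauss} gives $\hat\K=\K$, so the counter-term is the integrated normal curvature of $C$.

\subsection{Monotonicity for Arbitrary Regions}

Move the cut-off outward by a distance $u$ along its normal geodesics, which carry $C$ to a curve $C_u$. This is the Fefferman-Graham flow $z=\epsilon e^{-u}$ at fixed boundary coordinates. It preserves admissibility, since each principal curvature becomes $(k_i+\tanh u)/(1+k_i\tanh u)$.

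Let $\ell(u)$ be the length of $C_u$. The tangent vector $J$ of $C_u$, in a fixed parametrization, is a Jacobi field with $J'=\K J$ and $J''=J$. Hence
\begin{equation}
|J|'=\K(e,e)\,|J|,\qquad |J|''=(1+\tau^2)\,|J|,\qquad \tau^2\equiv|\K e|^2-\K(e,e)^2\ge0 .
\end{equation}
Integrating around the curve, we obtain
\begin{equation}\label{ell}
4G\,S_{\rm DBI}(u)=A(C_u)-\ell'(u),\qquad \ell''(u)=\ell(u)+\oint_{C_u}\tau^2 .
\end{equation}
For $u_1<u_2$, attach to the RT surface of $C_{u_1}$ the strip swept out by the intermediate curves. This gives a competitor for $C_{u_2}$, so that
\begin{equation}
A(C_{u_2})\le A(C_{u_1})+\int_{u_1}^{u_2}\ell(u)\,\dd u .
\end{equation}
The integral of $\ell$ cancels against \eqref{ell}, and we are left with
\begin{equation}\label{mono}
S_{\rm DBI}(u_2)-S_{\rm DBI}(u_1)\le-\frac1{4G}\int_{u_1}^{u_2}\dd u\oint_{C_u}\tau^2\le0 .
\end{equation}
Thus \emph{the entropy of every region is non-increasing as any convex cut-off moves outward}. The argument does not differentiate $A(C_u)$, so it also holds across transitions between RT surfaces.

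On the round cut-off $r=r_C$, we have $\K(e,e)=\sqrt{1+r_C^{-2}}>1$. The cone over $C$ from the center has area $\ell\,(\sqrt{1+r_C^2}-1)/r_C<\ell$. Since $4GS_{\rm BK}=A-\ell$, it follows that
\begin{equation}
S_{\rm DBI}<S_{\rm BK}<0
\end{equation}
for every region. Together with \eqref{mono}, this proves the monotonicity of $|S_{\rm DBI}|$ and the inequality $|S_{\rm DBI}|\geq|S_{\rm BK}|$, which were observed numerically for polar caps in \cite{JM25}.

The caps themselves can be treated in closed form. Suppose that $C$ is a \emph{planar cut}, that is, the transverse intersection of $\mathcal S$ with a totally geodesic plane. Nearest-point projection onto the plane does not increase area, so the RT surface is the planar disk. The curve $C$ is convex in this plane. If $\kappa$ is its curvature in $\mathbb H^3$, the Gauss-Bonnet theorem gives
\begin{equation}\label{planar}
A(C)=\oint_C\kappa-2\pi .
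\end{equation}
The boundary of a cap of angle $\theta_0$ is a planar circle of length $2\pi r_C\sin\theta_0$, and therefore
\begin{equation}\label{cap}
S_{\rm DBI}=-\frac{\pi}{2G}\Big(1+\sin\theta_0\sqrt{1+r_C^2}-\sqrt{1+r_C^2\sin^2\theta_0}\Big).
\end{equation}

For a general planar cut meeting $\mathcal S$ at an angle $\alpha$, we have $\K(e,e)=\kappa\sin\alpha$. Then $4GS_{\rm DBI}=-2\pi+\oint\kappa\,(1-\sin\alpha)$. The orthogonality condition of \cite{JM25} is thus necessary as well as sufficient for a planar cut to have the value $-\pi/2G$.

\subsection{The Extrinsic Curvature Term}

The running in \eqref{cap} is surprising, given that $F_{\rm DBI}$ does not run. Its origin lies in the fact that the DBI action is non-linear in the curvature,
\begin{equation}\label{expand}
2\sqrt{\det P}=2+\tfrac12R-\tfrac12\big(R_{\mu\nu}R^{\mu\nu}-\tfrac38R^2\big)+\dots,
\end{equation}
where curvatures now refer to $\gamma$. Such terms are sensitive to the geodesic curvature $\kappa_g$ of $C$ within the cut-off surface. To first order in $1-q$, the conical contributions are \cite{FPS}
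\begin{equation}
\begin{gathered}
\int R\to4\pi(1-q)\oint 1,\qquad \int R^2\to8\pi(1-q)\oint R,\\
\int R_{\mu\nu}R^{\mu\nu}\to4\pi(1-q)\oint\big(R-R_{ee}-\tfrac12\kappa_g^2\big),
\end{gathered}
\end{equation}
with $R_{ee}=R_{\mu\nu}e^\mu e^\nu$. Applied to \eqref{expand}, they give the entropy counter-term
\begin{equation}\label{fps}
-\frac1{4G}\oint_C\big(1+R_{ee}-\tfrac14R+\tfrac12\kappa_g^2+\dots\big).
\end{equation}
The first three terms are the expansion of $\hat\K(e,e)$. The last is absent from \eqref{SW}, although it has the same number of derivatives. For a polar cap $\kappa_g=\cot\theta_0/r_C$, and this term exactly cancels the $1/r_C$ correction in \eqref{cap}.

At higher orders, the replica variation depends on how the cone is smoothed \cite{Dong,MG}, and we do not derive it. Instead, we \emph{define} the completed entropy by
\begin{equation}\label{Stilde}
4G\,\widetilde S_{\rm DBI}=A(C)-\oint_C\sqrt{\hat\K(e,e)^2+\kappa_g^2}\,.
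\end{equation}
This counter-term is intrinsic to the cut-off surface. It reproduces \eqref{fps}, and it reduces to \eqref{SW} when $\kappa_g=0$.

It is also fixed by the relation $S=-F$ of \cite{CHM}. Polar caps on round cut-offs realize all constant values $\hat\K(e,e)>1$ and $|\kappa_g|\geq0$. On this range, \eqref{planar} shows that the integrand in \eqref{Stilde} is the only function of these two variables which gives every cap the entropy $-F_{\rm DBI}$.

\subsection{A Topological Bound on the Entropy}

In pure AdS, $\K(e,e)$ and $\kappa_g$ are the normal and tangential components of the curvature vector of $C$. The counter-term in \eqref{Stilde} is therefore the total curvature,
\begin{equation}
4G\,\widetilde S_{\rm DBI}=A(C)-\oint_C\kappa .
\end{equation}
It can be estimated by the cone construction used to prove Fenchel's theorem in negative curvature \cite{BH,CG}. We give the short argument.

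Let $C$ be connected, and let $p$ be the midpoint of a chord joining two of its points. By strict convexity, $p$ is in the interior of $\Omega$, and each ray from $p$ crosses $\mathcal S$ once and transversally. Radial projection thus maps $C$ to a smooth closed curve $c$ on the unit sphere at $p$. This curve passes through two antipodal points, so its length is $\Theta\geq2\pi$.

The geodesic cone over $C$ with vertex $p$ lies in $\Omega$. Its metric is $\dd\rho^2+\sinh^2\!\rho\,\dd\vartheta^2$, where $\vartheta$ is arc length along $c$. It has curvature $-1$ and vertex angle $\Theta$. The geodesic curvature $\kappa_{\rm cone}$ of $C$ in the cone is at most $\kappa$, so the Gauss-Bonnet theorem gives
\begin{equation}\label{cone}
A(C)\le{\rm Area(cone)}=\oint_C\kappa_{\rm cone}-\Theta\le\oint_C\kappa-2\pi .
\end{equation}
Equality requires $\Theta=2\pi$. In that case $c$ consists of two great semicircles. Being smooth, it is a great circle, and so $C$ is planar. Conversely, planar cuts give equality by \eqref{planar}. If $C$ has several components, we use one cone for each of them.

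Restoring $L$, we conclude that \emph{on every static admissible cut-off in pure AdS$_4$, a region with $b$ boundary components satisfies}
\begin{equation}\label{Sbound}
\widetilde S_{\rm DBI}\le-\frac{\pi L^2}{2G}\,b ,
\end{equation}
\emph{and for $b=1$ equality holds if and only if $C$ is a planar cut.} Planar cuts include all polar caps, all disks on a flat cut-off, and the equatorial curve on a convex cut-off of any shape. The unrestricted shape independence of the equatorial entropy, which was found in \cite{JM25} to fail for \eqref{SW}, therefore holds for \eqref{Stilde} on all admissible cut-offs.

\section{Discussion}\label{sec-disc}

We have shown that the cut-off independence produced by the DBI counter-term is the equality case of a sharp inequality. Among vacuum solutions of a given topology, the locally AdS ones have the largest action, at every admissible cut-off. The identity \eqref{identity} expresses the deficit as the sum of two non-negative terms, both sourced by the Weyl tensor. For entanglement in the vacuum, we proved the monotonicity \eqref{mono} and the bound \eqref{Sbound}.

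The inequality of Appendix \ref{app} does not involve the cosmological constant. For $R_{\mu\nu}=3\lambda g_{\mu\nu}$ with $\lambda$ of any sign, replace the first term $\gamma_{\mu\nu}$ in \eqref{Pdef} by $-\lambda\gamma_{\mu\nu}$. Under the conditions \eqref{adm}, the same steps give
\begin{equation}
\frac18\int_\M|W|^2+3\lambda^2\,{\rm Vol}(\M)+\int_{\partial\M}\big(\lambda K+2\sqrt{\det P}\big)\le4\pi^2\chi(\M).
\end{equation}
For $\lambda\geq0$, the boundary metric alone thus bounds the Euler characteristic of an admissible filling from below. At $\lambda=0$, the functional $\int\sqrt{\det P}$ is the volume of the Einstein tensor, which Chow and Hamilton \cite{CH} studied for negatively curved three-manifolds.

Some questions remain open. Our bound concerns real Euclidean vacuum solutions. Matter modifies the constraint \eqref{constraint} and adds bulk terms of both signs, so an extension to flows driven by relevant operators would need a further idea. The completed entropy \eqref{Stilde} has been matched to the replica method only at the order shown in \eqref{fps}. It would be interesting to find a smoothing of the replica geometry which yields it to all orders. The results \eqref{bound} and \eqref{mono} do not depend on this point.

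\appendix
\section{Positivity of the Boundary Term}\label{app}

Let $\K$ and $P$ be real symmetric $3\times3$ matrices with $P>0$, $\tr\K>0$ and $\tr P=\tr\cof\K$. They need not commute. We show that the quantity $\D$ in \eqref{Ddef} is non-negative, and that it vanishes if and only if $P=\cof\K$.

Work in an orthonormal eigenbasis of $\K$, and let $p_i=P_{ii}>0$. Define
\begin{equation}
w_1=p_1-k_2k_3,\qquad w_2=p_2-k_3k_1,\qquad w_3=p_3-k_1k_2 .
\end{equation}
The trace condition says that $w_1+w_2+w_3=0$. It also gives $(\tr\K)^2-\sum_ik_i^2=2\tr P>0$, so $\tr\K>|k_i|$ for each $i$. Hence the sum of any two of the $k_i$ is positive, and at most one of them is non-positive.

We claim that the basis can be ordered so that
\begin{equation}\label{order}
k_3>0,\qquad w_1w_2\le0 .
\end{equation}
If all the $k_i$ are positive, take $w_1$ and $w_2$ to be the smallest and the largest of the $w_i$. Otherwise, label the non-positive eigenvalue $k_1$, so that $k_2,k_3>0$. Then $w_2\geq p_2>0$ and $w_3\geq p_3>0$, which forces $w_1<0$. This proves the claim.

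Expanding the product $w_1w_2$ gives
\begin{equation}
p_1p_2-w_1w_2=k_3\,\big(k_1p_1+k_2p_2-k_1k_2k_3\big).
\end{equation}
Since $\tr(\K P)=\sum_ik_ip_i$, we can use this to write
\begin{equation}\label{sos}
\D=\frac{\big(k_3\sqrt{p_3}-\sqrt{p_1p_2}\big)^2}{k_3}+\frac{(-w_1w_2)}{k_3}+2\Big(\sqrt{p_1p_2p_3}-\sqrt{\det P}\Big).
\end{equation}
The first two terms are non-negative by \eqref{order}. The third is non-negative by Hadamard's inequality, which states that $\det P\le p_1p_2p_3$ for a positive definite matrix, with equality only if it is diagonal. Therefore $\D\geq0$.

Suppose that $\D=0$. Then $P$ is diagonal, $k_3^2p_3=p_1p_2$ and $w_1w_2=0$. As \eqref{sos} is symmetric in the labels $1$ and $2$, we may assume that $w_1=0$, that is, $p_1=k_2k_3$. It follows that $k_3p_3=k_2p_2$. Subtracting $k_1k_2k_3$ from both sides gives $k_3w_3=k_2w_2$. But $w_3=-w_2$ and $k_2+k_3>0$, so all the $w_i$ vanish and $P=\cof\K$.

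Conversely, if $P=\cof\K>0$ and $\tr\K>0$, then all the $k_i$ are positive, and $\D=3\det\K-\det\K-2\det\K=0$. In view of \eqref{gauss}, this establishes \eqref{Dpos}.

\begin{thebibliography}{99}
\bibitem{JKPS} D.~L.~Jafferis, I.~R.~Klebanov, S.~S.~Pufu and B.~R.~Safdi, JHEP \textbf{06} (2011) 102.
\bibitem{CHM} H.~Casini, M.~Huerta and R.~C.~Myers, JHEP \textbf{05} (2011) 036.
\bibitem{Maldacena} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ \textbf{2} (1998) 231.
\bibitem{RT} S.~Ryu and T.~Takayanagi, Phys.\ Rev.\ Lett.\ \textbf{96} (2006) 181602.
\bibitem{Anderson} M.~T.~Anderson, \emph{$L^2$ curvature and volume renormalization of AHE metrics on 4-manifolds}, Math.\ Res.\ Lett.\ \textbf{8} (2001) 171, arXiv:math/0011051.
\bibitem{AM} S.~Alexakis and R.~Mazzeo, Commun.\ Math.\ Phys.\ \textbf{297} (2010) 621.
\bibitem{FST} P.~Fonda, D.~Seminara and E.~Tonni, JHEP \textbf{12} (2015) 037.
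\bibitem{BCLM} P.~Bueno, H.~Casini, O.~Lasso Andino and J.~Moreno, JHEP \textbf{10} (2021) 179.
\bibitem{HP} I.~Heemskerk and J.~Polchinski, JHEP \textbf{06} (2011) 031.
\bibitem{HKST} T.~Hartman, J.~Kruthoff, E.~Shaghoulian and A.~Tajdini, JHEP \textbf{03} (2019) 004.
\bibitem{BK} V.~Balasubramanian and P.~Kraus, Commun.\ Math.\ Phys.\ \textbf{208} (1999) 413.
\bibitem{JS} D.~P.~Jatkar and A.~Sinha, \emph{New massive gravity and AdS$_4$ counterterms}, arXiv:1101.4746.
\bibitem{SSS} K.~Sen, A.~Sinha and N.~V.~Suryanarayana, Phys.\ Rev.\ D \textbf{85} (2012) 124017.
\bibitem{JM22} D.~P.~Jatkar and U.~Moitra, \emph{Dirac-Born-Infeld counter-term and black hole thermodynamics}, arXiv:2212.12545.
\bibitem{JM25} D.~P.~Jatkar and U.~Moitra, \emph{Finite cut-off holography and the DBI counter-term}, arXiv:2505.09675.
\bibitem{Olea} R.~Olea, JHEP \textbf{06} (2005) 023.
\bibitem{MO} O.~Miskovic and R.~Olea, \emph{Topological regularization and self-duality in four-dimensional anti-de Sitter gravity}, arXiv:0902.2082.
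\bibitem{AAO} G.~Anastasiou, I.~J.~Araya and R.~Olea, \emph{Renormalization of entanglement entropy from topological terms}, arXiv:1712.09099.
\bibitem{A26} G.~Anastasiou, \emph{Holographic counterterms from restricted Weyl symmetry in even-dimensional Einstein-AdS gravity}, arXiv:2611.16187.
\bibitem{Chern} S.-S.~Chern, Ann.\ of Math.\ \textbf{46} (1945) 674.
\bibitem{CEJM} A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers, Phys.\ Rev.\ D \textbf{59} (1999) 064010.
\bibitem{HW} A.~Hickling and T.~Wiseman, \emph{Vacuum energy is non-positive for $(2+1)$-dimensional holographic CFTs}, Class.\ Quant.\ Grav.\ \textbf{33} (2016) 045009.
\bibitem{TW} M.~Taylor and W.~Woodhead, \emph{Renormalized entanglement entropy}, arXiv:1604.06808.
\bibitem{MM} R.~B.~Mann and D.~Marolf, Class.\ Quant.\ Grav.\ \textbf{23} (2006) 2927.
\bibitem{Visser} M.~Visser, Phys.\ Rev.\ D \textbf{79} (2009) 024023.
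\bibitem{FPS} D.~V.~Fursaev, A.~Patrushev and S.~N.~Solodukhin, \emph{Distributional geometry of squashed cones}, Phys.\ Rev.\ D \textbf{88} (2013) 044054.
\bibitem{Dong} X.~Dong, JHEP \textbf{01} (2014) 044.
\bibitem{MG} R.-X.~Miao and W.-z.~Guo, JHEP \textbf{08} (2015) 031.
\bibitem{BH} F.~Brickell and C.~C.~Hsiung, J.\ Differential Geom.\ \textbf{9} (1974) 177.
\bibitem{CG} J.~Choe and R.~Gulliver, Math.\ Res.\ Lett.\ \textbf{10} (2003) 343.
\bibitem{CH} B.~Chow and R.~S.~Hamilton, \emph{The cross curvature flow of 3-manifolds with negative sectional curvature}, arXiv:math/0309008.
\end{thebibliography}

\end{document}
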